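\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{LemDef}[Thm]{Lemma/Definition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hir}{\mathrm{Hir}}
\newcommand{\rO}{\mathrm{O}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calb}{\mathcal{B}}
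\newcommand{\bx}{\mathbf{x}}
\newcommand{\bfun}{\mathbf{1}}
\newcommand{\vp}{\varpi}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A local proof of the mirabolic fundamental lemma]{A local proof of the fundamental lemma\\ for mirabolic orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leslie, Xiao and Zhang proved a relative fundamental lemma which computes stable orbital integrals on pairs of Hermitian matrices as mirabolic orbital integrals on $\GL_n$, for test functions related by the Hironaka and Satake transforms. Their argument is a global comparison of relative trace formulas. We give a short local proof. We add a vector to the pair of matrices, prove a Jacquet--Rallis identity for the resulting triples by Fourier transform, and let the vector tend to zero. The proof is self-contained and applies to every non-archimedean local field.
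\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Waldspurger's formula ties the toric periods of a cusp form on $\GL(2)$ to a central $L$-value. Leslie, Xiao and Zhang \cite{LXZ} proposed an analogue in higher rank, for unitary Friedberg--Jacquet periods and their twists, together with a comparison of relative trace formulas. That comparison needs three fundamental lemmas. In \cite[\S8 and Appendix B]{LXZ} all three are deduced from one identity between orbital integrals of spherical functions, which is the main theorem of that paper. Our purpose is to give a short local proof of this identity.

\subsection{The relative fundamental lemma}
Let $E/F$ be an unramified quadratic extension of non-archimedean local fields, and put $\eta(a)=(-1)^{\val(a)}$. Write $\calh_E$ for the space of compactly supported $\GL_n(\calo_E)$-invariant functions on the invertible Hermitian matrices of size $n$. Hironaka's spherical transform, followed by the inverse of the Satake transform, is a linear bijection $\Hir$ from $\calh_E$ onto the spherical Hecke algebra of $\GL_n(F)$; see \S\ref{ss:transforms}. A product on $\calh_E$ is defined by $\Hir(\phi\ast\phi')=\Hir(\phi)\ast\Hir(\phi')$.

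Let $x_1,x_2$ be invertible Hermitian matrices such that the characteristic polynomial $P$ of $x_1x_2$ is separable. The pairs with the same polynomial $P$ form finitely many orbits for the action $g\cdot(x_1,x_2)=(gx_1g^\ast,(g^\ast)^{-1}x_2g^{-1})$ of $\GL_n(E)$. The \emph{stable orbital integral} $\SO(\phi\otimes\phi',(x_1,x_2))$ is the sum of the integrals of $\phi\otimes\phi'$ over these orbits. The measures are specified in \S\ref{ss:measures}.

On the other side, let $z\in\GL_n(F)$ have characteristic polynomial $P$, and write $F[z]=\prod_iF_i$ as a product of fields. Put $L(s)=\prod_iL(s,\eta\circ\mathrm{Nm}_{F_i/F})$. Choose a row vector $w$ such that the matrix $C$ with rows $w,wz,\dots,wz^{n-1}$ is invertible. Let $\bfun$ be the characteristic function of the integral vectors. The \emph{mirabolic orbital integral} of a spherical function $f$ is
\begin{equation}\label{eq:mirabolic}
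\Orb(f\otimes\bfun,z)=\frac{\eta(\det z)^n\,\eta(\det C)}{L(s)}\int_{\GL_n(F)}f(g^{-1}zg)\,\bfun(wg)\,\eta(\det g)\,|\det g|^s\,dg\;\bigg|_{s=0}.
\end{equation}
The integral converges for $\mathrm{Re}(s)>0$, and the value at $s=0$ is taken by analytic continuation.

\begin{Thm}[{\cite[Theorem 1.8]{LXZ}}]\label{Thm:main}
For $(x_1,x_2)$ and $z$ as above and all $\phi,\phi'\in\calh_E$,
\[
\SO(\phi\otimes\phi',(x_1,x_2))=\Orb(\Hir(\phi\ast\phi')\otimes\bfun,z).
\]
\end{Thm}

\subsection{The method and earlier work}
The proof in \cite[Part 2]{LXZ} is global, and is written for $p$-adic fields with $p$ odd. It compares two relative trace formulas. Its inputs include the existence of smooth transfer, the Jacquet--Rallis fundamental lemma, Offen's fundamental lemma for Kloosterman integrals \cite{Offen}, the factorization of unitary periods by Feigon--Lapid--Offen \cite{FLO}, and a refined strong multiplicity one theorem.

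We use no automorphic forms and no existence of transfer. We prove instead a stronger identity, Theorem \ref{Thm:JR}, about triples consisting of two Hermitian forms and a vector. Theorem \ref{Thm:main} is its limit as the vector tends to zero. The stronger identity is easier because simple operations preserve it. A Fourier transform in one form, followed by an inversion, multiplies the spherical transform of $\phi$ by a gamma factor and leaves $\phi'$ unchanged. Together with scaling, the homogeneous components of this factor generate the Hecke algebra. Exchanging the two forms exchanges the roles of $\phi$ and $\phi'$. So every pair $(\phi,\phi')$ can be reached from the pair of units.

Deducing a fundamental lemma from the Fourier transform is an idea of Jacquet \cite{Jacquet}. The work closest to ours is that of Mao and Wan \cite{MW}. They use the homogeneous components of the gamma factor, together with inversion, to deduce Offen's theorem from the unit case. We apply the same mechanism to a different comparison, and the statements of \S\ref{s:Hir} appear in \cite{MW} in another normalization. Substituting their result into \cite{LXZ} would leave the global argument there in place. What is added here is Theorem \ref{Thm:JR}, with the symmetry that handles the second test function. A special case of that theorem was proved globally by Leslie \cite{Leslie}; see Remark \ref{Rem:Leslie}. The passage to the limit is a special case of Xiao's identity for nilpotent orbital integrals \cite{Xiao}. Cai and Cui \cite{CC} have also combined that identity with the Jacquet--Rallis fundamental lemma.

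Three known results enter the argument:
\begin{enumerate}
\item the functional equations of Godement--Jacquet \cite{GJ} and Hironaka \cite{H98} for spherical functions (Proposition \ref{Prop:FE});
\item Zhang's theorem that partial Fourier transforms preserve Jacquet--Rallis matching \cite[Theorem 4.17]{Zhang}, with the signs given in \cite{Xiao} (Proposition \ref{Prop:Fourier});
\item the Jacquet--Rallis fundamental lemma for the unit, due to Yun and Gordon \cite{Yun} and Beuzart-Plessis \cite{BP} (Proposition \ref{Prop:unit}).
\end{enumerate}
We prove all three, since each comes quickly from one Gaussian integral. For (1) we use the standard method for prehomogeneous vector spaces. For (2) we follow Zhang's induction, and for (3) the argument of Beuzart-Plessis.

\subsection{The organization of the paper}
After fixing notation in \S\ref{s:prelim}, we treat the spherical transforms in \S\ref{s:Hir}. We state Theorem \ref{Thm:JR} in \S\ref{s:orbital}, and show in \S\ref{s:reduction} that it implies Theorem \ref{Thm:main}. Results (2) and (3) are proved in \S\ref{s:Fourier}, and Theorem \ref{Thm:JR} in \S\ref{s:proof}.

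\section{Preliminaries}\label{s:prelim}

\subsection{Local fields}
Let $\calo$ be the ring of integers of $F$, let $\vp$ be a uniformizer, and let $q=|\vp|^{-1}$ be the order of the residue field. Fix an additive character $\psi$ of $F$ with conductor $\calo$.

We treat both sides of the comparison at once. Put $E'=F\times F$, and let $D$ be either $E$ or $E'$, with its involution $t\mapsto\bar t$ and its maximal order $\calo_D$. Set $\ep=-1$ if $D=E$ and $\ep=1$ if $D=E'$. Define characters $\eta_D$ of $F^\times$ and $\kappa_D$ of $D^\times$ by
\[
\eta_D(a)=\ep^{\val(a)},\qquad \kappa_E=1,\qquad \kappa_{E'}(a_1,a_2)=\eta(a_1).
\]
In both cases
\begin{equation}\label{eq:signs}
\eta_D\,\kappa_D=\eta\quad\text{on }F^\times .
\end{equation}
We apply characters, $\val$ and $|\cdot|$ to square matrices through the determinant. Row vectors of length $n$ over $D$ form the module $D_n$.

\subsection{Hermitian matrices}
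Write $x^\ast={}^t\bar x$. Let $H$ be the space of $x\in M_n(D)$ with $x^\ast=x$, and let $H^\circ$ be the set of its invertible elements. The group $G=G_n=\GL_n(D)$ acts by $g\cdot x=gxg^\ast$. Put $K=\GL_n(\calo_D)$ and $\calh_D=C_c^\infty(H^\circ)^K$, and let $\bfun_0$ be the characteristic function of $H\cap K$.

When $D=E'$, we identify $H$ with $M_n(F)$ by the first projection. Then $(g_1,g_2)\cdot x=g_1x\,{}^tg_2$, and $\calh_{E'}$ is the spherical Hecke algebra of $\GL_n(F)$.

\subsection{Measure conventions}\label{ss:measures}
On general linear groups and on tori, maximal compact subgroups have volume $1$. Orbits carry the quotient measures. These are the conventions of \cite{LXZ}. On $F$, $D_n$ and $H$, the integral points have volume $1$. The measure $d^\times x=|x|^{-n}dx$ on $H^\circ$ is invariant under $G$ and under inversion.

We shall use the Gaussian integral \cite{Weil}: for an invertible Hermitian matrix $x$ of size $m$,
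\begin{equation}\label{eq:Gauss}
\int_{D_m}\psi(uxu^\ast)\,du=\eta_D(x)\,|x|^{-1}.
\end{equation}
The integral is taken over any sufficiently large lattice, uniformly for $x$ in a compact set. To check the formula, diagonalize $x$ and reduce to $m=1$ and $\val(x)\in\{0,-1\}$. Then only $\calo_D$ contributes, and it gives $1$ and $\ep q^{-1}$ respectively.

\section{The Hironaka transform}\label{s:Hir}

\subsection{The spherical transforms}\label{ss:transforms}
Let $d_j(x)$ be the upper left $j\times j$ minor of $x\in H$, with $d_0=1$. Let $\Omega\subset H^\circ$ be the set where no $d_j$ vanishes, and put $a_j=d_j/d_{j-1}$ there. For $X\in(\mathbb C^\times)^n$ satisfying
\begin{equation}\label{eq:cone}
q|X_j|<|X_{j+1}|\qquad(1\le j<n),
\end{equation}
define
\[
\xi_X(x)=\prod_{j=1}^nc_j^{\val a_j(x)},\qquad c_j=\ep^{n-j}q^{1-j}X_j .
\]
Extended by zero outside $\Omega$, this is a continuous function on $H^\circ$. For $\phi\in\calh_D$ set
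\[
\zeta(\phi,X)=\int_{H^\circ}\phi(x)\,\xi_X(x)\,d^\times x,\qquad \cals\phi(X)=\frac{\zeta(\phi,X)}{\zeta(\bfun_0,X)}.
\]

In the variables $Z_j=\ep^nq^{(1-n)/2}X_j$, this is the usual spherical transform. For $D=E'$ it is the Satake transform, by the Iwasawa decomposition. For $D=E$, Hironaka's transform \cite{H99} is $\int\phi(x)\Psi(x^{-1})\,dx$, for the invariant measure giving $H\cap K$ volume $1$. Here $\Psi$ is the $K$-average of $\prod_i|d_i|^{s_i}$, normalized by $\Psi(1)=1$, and
\[
q^{-s_i}=-q^{1+z_i-z_{i+1}}\quad(i<n),\qquad q^{-s_n}=-q^{z_n-(n-1)/2},\qquad Z_j=q^{-z_{n+1-j}} .
\]
Let $x^\dagger\in K\cdot x^{-1}$ be the matrix $x^{-1}$ with its rows and columns in reverse order. Then
\begin{equation}\label{eq:dagger}
a_j(x^\dagger)=a_{n+1-j}(x)^{-1}.
\end{equation}
It follows that $\prod_i|d_i(x^\dagger)|^{s_i}=\xi_X(x)$, so Hironaka's transform is $\cals$.

By the theorems of Satake and Hironaka \cite[Theorem 2]{H99}, which underlie the definition of $\Hir$, the map $\cals$ is a bijection from $\calh_D$ onto
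\[
\Lambda=\mathbb C[X_1^{\pm1},\dots,X_n^{\pm1}]^{S_n};
\]
see also Remark \ref{Rem:bijective}. For $R\in\Lambda$, let $\phi_R=\phi_{D,R}\in\calh_D$ be the function with transform $R$. The sign $\ep^n$ in the definition of $Z_j$ gives
\begin{equation}\label{eq:Hir}
\Hir(\phi_{E,R})=\eta^n\cdot\phi_{E',R}.
\end{equation}

A function on $H^\circ$ has \emph{degree} $m$ if it is supported on $\{\val(x)=m\}$. Put $\Pi=X_1\cdots X_n$.

\begin{Lem}\label{Lem:easy}
Let $\phi\in\calh_D$ and $R=\cals\phi$.
\begin{enumerate}
\item If $\phi$ has degree $m$, then $R$ is homogeneous of degree $m$.
\item The transform of $\phi(\vp^2x)$ is $q^{n(n-1)}\Pi^{-2}R$.
\item The transform of $\eta_D(x)^{n-1}\phi(x^{-1})$ is $R^\vee(X):=R(X')$, where $X'_j=q^{n-1}/X_{n+1-j}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\xi_{tX}(x)=t^{\val(x)}\xi_X(x)$ and $\xi_X(\vp^{-2}x)=q^{n(n-1)}\Pi^{-2}\xi_X(x)$, which gives (1) and (2). By \eqref{eq:dagger}, $\eta_D(x)^{n-1}\xi_X(x^\dagger)=\xi_{X'}(x)$. This gives (3), since the operation in (3) fixes $\bfun_0$.
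\end{proof}

\subsection{The functional equation}
For $\varphi\in C_c^\infty(H^\circ)$ and $x\in H^\circ$, put
\[
\widehat\varphi(u)=\int_H\varphi(y)\,\psi(\tr uy)\,dy,\qquad \Gamma\varphi(x)=\eta_D(x)^{n-1}|x|^{-n}\,\widehat\varphi(x^{-1}).
\]
Expanding the denominators as geometric series in $(qX_j)^{-1}$, write
\[
\gamma(X):=\prod_{j=1}^n\frac{1-X_j}{1-(qX_j)^{-1}}=\sum_{k\le n}\gamma_k(X),
\]
where $\gamma_k\in\Lambda$ is homogeneous of degree $k$. Note that $\gamma$ does not depend on $D$.

\begin{Prop}\label{Prop:FE}
Let $\phi\in\calh_D$ have degree $m$, and let $k\le n$. The restriction of $\Gamma\phi$ to $\{\val(x)=m+k\}$ lies in $\calh_D$, and its transform is $\gamma_k\cdot\cals\phi$.
\end{Prop}

\begin{proof}
The first assertion holds because $\widehat\phi$ is $K$-invariant and compactly supported in $H$. Assume \eqref{eq:cone} and $|X_1|>1$. By \eqref{eq:dagger}, $|\xi_X(u^{-1})|$ is then a product of positive powers of the absolute values of the lower right minors of $u$. Hence
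\begin{equation}\label{eq:zetaGamma}
\zeta(\Gamma\varphi,X)=\int_H\widehat\varphi(u)\,\eta_D(u)^{n-1}\,\xi_X(u^{-1})\,du
\end{equation}
converges absolutely for all $\varphi\in C_c^\infty(H^\circ)$. We claim that
\begin{equation}\label{eq:FE}
\zeta(\Gamma\varphi,X)=\gamma(X)\,\zeta(\varphi,X).
\end{equation}
The proposition follows on replacing $X$ by $tX$, $|t|>1$, and comparing powers of $t$.

Suppose first that $\varphi$ is supported in $\Omega$. Almost every $u$ is uniquely of the form $\sum_jb_jr_j^\ast r_j$, with $b_j\in F^\times$ and $r_j\in D_{j-1}\times\{(1,0,\dots,0)\}\subset D_n$. In these coordinates
\[
du=\prod_j|b_j|^{2j-2}\,db_j\,dr_j,\qquad a_j(u^{-1})=b_j^{-1},\qquad \tr uy=\sum_jb_j\,r_jyr_j^\ast .
\]
We compute \eqref{eq:zetaGamma} by integrating first in the $r_j$ and then in the $b_j$, exhausting each variable by lattices. For $y\in\Omega$, completing the square and applying \eqref{eq:Gauss} gives
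\begin{align*}
\iint\psi(b\,r_jyr_j^\ast)\,|b|^{2j-2}(\ep^{n-1}c_j)^{-\val(b)}\,dr_j\,db
&=\frac{\eta_D(d_{j-1})}{|d_{j-1}|}\int_F\psi(ba_j)\,X_j^{-\val(b)}\,db\\
&=\frac{\eta_D(d_{j-1})}{|d_j|}\,X_j^{\val(a_j)}\,\frac{1-X_j}{1-(qX_j)^{-1}},
\end{align*}
where the minors are those of $y$. Each of the two integrations stabilizes uniformly on the support of $\varphi$, so it may be carried out under the integral defining $\widehat\varphi$. The product over $j$ of the right-hand sides is $\gamma(X)\xi_X(y)|y|^{-n}$. This proves \eqref{eq:FE} for such $\varphi$.

The difference of the two sides of \eqref{eq:FE} is therefore a distribution on $H^\circ\setminus\Omega$. Let $B\subset G$ be the lower triangular subgroup. The operator $\Gamma$ commutes with $G$, and
\[
\xi_X(t\cdot x)=\chi(t)\,\xi_X(x),\qquad \chi(t)=\prod_jc_j^{\val(t_{jj}\bar t_{jj})}\qquad(t\in B).
\]
So the distribution transforms under $B$ by $\chi$. By Gaussian elimination, $H^\circ\setminus\Omega$ is a finite union of $B$-orbits, each containing a non-diagonal monomial matrix $x$. If the distribution is non-zero, then one of these orbits carries a non-zero $\chi$-eigendistribution. On the stabilizer of $x$, the character $\chi$ is then a quotient of modulus characters, hence positive \cite[\S\S1--2]{BZ}.

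Choose $i\ne j$ with $x_{ij}\neq0$. Put $\alpha=\vp$ if $D=E$ and $\alpha=(\vp,1)$ if $D=E'$. The diagonal matrix $t$ with $t_{ii}=\alpha$, $t_{jj}=\bar\alpha^{-1}$ and all other diagonal entries $1$ fixes $x$, and $\chi(t)$ is $(c_i/c_j)^2$ or $c_i/c_j$. Thus \eqref{eq:FE} holds whenever no $(X_i/X_j)^2$ with $i\neq j$ is a positive real number. It holds for all $X$ by continuity.
\end{proof}

\begin{Lem}[cf.\ {\cite[\S6]{MW}}]\label{Lem:generate}
The algebra $\Lambda$ is generated by $\Pi^{-2}$ and the $\gamma_k$.
\end{Lem}

\begin{proof}
We have
\[
\gamma=(-1)^n\,\Pi\,\exp\Big(-\sum_{r\ge1}\frac{1-q^{-r}}{r}\sum_jX_j^{-r}\Big).
\]
The subalgebra in question contains $\Pi=(-1)^n\gamma_n$, and hence $\Pi^{-1}$. So it contains the homogeneous components of the exponential, and then those of its logarithm. These are non-zero multiples of the power sums in the $X_j^{-1}$, which generate $\Lambda$ together with $\Pi$.
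\end{proof}

\begin{Rem}\label{Rem:bijective}
The three proofs above do not use the bijectivity of $\cals$, and they imply it over any $F$. Indeed, they produce from $\bfun_0$ a subspace $M\subset\calh_D$ with $\cals(M)=\Lambda$. The $K$-orbits in $H^\circ$ are those of the matrices $\vp^\lambda=\diag(\vp^{\lambda_1},\dots,\vp^{\lambda_n})$ with $\lambda_1\le\dots\le\lambda_n$ (see \cite{Jacobowitz} for $D=E$). On such an orbit $\val d_j\ge\lambda_1+\dots+\lambda_j$, with equality near $\vp^\lambda$. So, in the lexicographic order, the least exponent of the Laurent series $\zeta(\phi,X)$ is the least $\lambda$ with $\phi(\vp^\lambda)\ne0$. In particular $\cals$ is injective. If $\phi\in M$ has as transform the monomial symmetric function of exponent $\lambda$, then $\phi$ has degree $\sum_j\lambda_j$, and $\lambda$ is the least type in its support. Only finitely many types of that degree exceed $\lambda$. Descending induction gives $M=\calh_D$.
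\end{Rem}

\section{Orbital integrals and a fundamental lemma}\label{s:orbital}

\subsection{Orbit calculations and matching}
Let $G$ act on $\calx_n=H^\circ\times H\times D_n$ by
\[
g\cdot(h,y,w)=(ghg^\ast,\,gyg^\ast,\,wg^{-1}).
\]
For $\bx=(h,y,w)$ we always write $z=yh^{-1}$, so that $hz^\ast=zh$. The \emph{invariants} of $\bx$ are the characteristic polynomial $P\in F[\tau]$ of $z$ and the linear form
\[
\ell:F[\tau]/(P)\longrightarrow F,\qquad \ell(p)=w\,p(z)\,h\,w^\ast .
\]
Let $C(\bx)$ be the matrix with rows $w,wz,\dots,wz^{n-1}$. We call $\bx$ \emph{regular} if $C(\bx)\in G$, and then define the transfer factor
\[
\omega(\bx)=\kappa_D(C(\bx)).
\]
As $C(g\cdot\bx)=C(\bx)g^{-1}$, we have $\omega(g\cdot\bx)=\kappa_D(g)\,\omega(\bx)$.

Let $\calb_n$ be the set of pairs $(P,\ell)$, with $P$ monic of degree $n$, such that the matrix $(\ell(\tau^{i+j}))_{0\le i,j<n}$ is invertible. The coefficients of $P$ and the values $\ell(1),\dots,\ell(\tau^{n-1})$ identify it with an open subset of $F^{2n}$. It does not depend on $D$.

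\begin{LemDef}\label{Lem:orbits}
The group $G$ acts freely on the regular elements, and the invariants give a bijection from the regular orbits onto $\calb_n$. Each $\beta\in\calb_n$ has a representative with entries in $F$, which is the same for both $D$. For $\Phi\in C_c^\infty(\calx_n)$ and $\bx$ with invariants $\beta$, the orbital integral
\[
\rO(\Phi,\beta)=\rO(\Phi,\bx):=\int_G(\omega\Phi)(g\cdot\bx)\,dg
\]
converges, and is a locally constant function of $\beta$.
\end{LemDef}

\begin{proof}
With $C=C(\bx)$ we have $ChC^\ast=(\ell(\tau^{i+j}))$ and $CyC^\ast=(\ell(\tau^{i+j+1}))$. So $\bx$ is regular exactly when $\beta=(P,\ell)$ lies in $\calb_n$, and then
\[
C\cdot\bx=\bx_\beta:=\big((\ell(\tau^{i+j})),\,(\ell(\tau^{i+j+1})),\,e_1\big),\qquad e_1=(1,0,\dots,0).
\]
Conversely, for any $\beta\in\calb_n$, the matrix $z$ attached to $\bx_\beta$ is the companion matrix of $P$. Hence $C(\bx_\beta)=1$ and $\bx_\beta$ has invariants $\beta$. Finally, suppose that $\beta$ and $\bx=g\cdot\bx_\beta$ stay in compact sets. Then $g^{-1}=C$ and $g=hC^\ast(\ell(\tau^{i+j}))^{-1}$ are bounded, which gives the last assertion.
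\end{proof}

\begin{Def}
A \emph{pair} $\Phi=(\Phi_E,\Phi_{E'})$ consists of a function in $C_c^\infty(\calx_n)$ for each value of $D$. It is \emph{matching} if $\rO(\Phi_E,\beta)=\rO(\Phi_{E'},\beta)$ for all $\beta\in\calb_n$.
\end{Def}

This is Jacquet--Rallis matching, with the Hermitian form $h$ allowed to vary. It suffices to check it on a dense subset of $\calb_n$. Matching pairs form a vector space, stable under multiplication by locally constant functions of $\det z$.

\subsection{The fundamental lemma}
For $R,R'\in\Lambda$, define a pair by
\[
\Phi_{R,R'}(h,y,w)=\phi_R(y)\,\phi_{R'}(h^{-1})\,\bfun(w).
\]

\begin{Thm}\label{Thm:JR}
The pair $\Phi_{R,R'}$ is matching for all $R,R'\in\Lambda$.
\end{Thm}

\begin{Rem}\label{Rem:Leslie}
The case where $R'=1$ and $R$ is a Laurent polynomial in the $X_j^2$ is the fundamental lemma for the Hecke algebra of $\GL_n(E)$ proved in \cite{Leslie}.
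\end{Rem}

\subsection{Fixing the characteristic polynomial}\label{ss:unfold}
Fix a separable $P$, and put $A=F[\tau]/(P)=\prod_iF_i$ and $A_D=A\otimes_FD$. We write $\Tr$ for the trace of $A/F$, and apply $\eta$ and $|\cdot|$ to $A^\times$ through the norm. The points of $\calb_n$ over $P$ are given by $\ell(b)=\Tr(ab)$ with $a\in A^\times$. We denote the corresponding orbital integral by $\rO(\Phi,a)$.

Let $Y$ be the set of $(h,y)\in H^\circ\times H$ such that $z$ has characteristic polynomial $P$. For $(h,y)\in Y$ we identify $A_D$ with $D[z]$, so that $D_n$ is a free $A_D$-module of rank one. The stabilizer of $(h,y)$ is the torus $T=\{t\in A_D:t\bar t=1\}$. Define $Q:D_n\to A$ by
\[
\Tr(Q(w)b)=w\,b\,h\,w^\ast\qquad(b\in A).
\]
Then $Q(wt)=t\bar t\,Q(w)$ for $t\in A_D$. By Lemma/Definition \ref{Lem:orbits}, the $G$-orbits in $Y$ are classified by the value of $Q$ on a generator, modulo norms from $A_D^\times$. So they are finite in number, and open and closed in $Y$. Let $\nu$ be the sum of their quotient measures. Integrating first over $T$, we get
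\begin{equation}\label{eq:unfold}
\rO(\Phi,a)=\int_YI_{h,y}(a)\,d\nu(h,y),\qquad I_{h,y}(a)=\int_T(\omega\Phi)(h,y,wt)\,dt .
\end{equation}
Here $w$ is any vector with $Q(w)=a$, and $I_{h,y}(a)=0$ if there is none.

\section{Reduction to Theorem \ref{Thm:JR}}\label{s:reduction}

\begin{Prop}\label{Prop:reduction}
Theorem \ref{Thm:JR} implies Theorem \ref{Thm:main}.
\end{Prop}

\begin{proof}
Let $\Phi=\Phi_{R,R'}$, where $R=\cals\phi$ and $R'=\cals\phi'$. Put $f=\phi_{E',R}$ and $f'=\phi_{E',R'}$. By \eqref{eq:Hir},
\begin{equation}\label{eq:product}
\Hir(\phi\ast\phi')=\eta^n\cdot(f\ast f').
\end{equation}
We use the notation of \S\ref{ss:unfold} for the characteristic polynomial $P$ of $x_1x_2$. Let $\vp_i\in A^\times$ be a uniformizer in the factor $F_i$ and $1$ in the other factors. For a set $J$ of indices, put $\vp_J=\prod_{i\in J}\vp_i$. For a function $u$ on $A^\times$, define
\[
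\nabla u(a)=\sum_J(-1)^{\#J}\eta(\vp_J)\,u(a\vp_J^{-1}).
\]
We show that, for $a\in A^\times$ close enough to $0$, the numbers $\nabla\rO(\Phi_E,a)$ and $\nabla\rO(\Phi_{E'},a)$ are the two sides of Theorem \ref{Thm:main}.

\smallskip
\noindent\emph{The Hermitian side.} Here $\omega=1$. Fix $(h,y)\in Y$. For $\varphi\in C_c^\infty(E_n)$, let $I(a)$ be the integral of $\varphi$ over $Q^{-1}(a)$, as in \eqref{eq:unfold}. We claim that $\nabla I(a)=\varphi(0)$ for small $a$. Identify $E_n$ with $A_E=\prod_iE\otimes_F F_i$. After rescaling $a$ and writing $\varphi$ as a sum of pure tensors, we may assume that $Q(t)=t\bar t$ and that $A=F_1$ is a field.

If $A_E$ is a field, it is unramified over $A$, and $\eta(\vp_1)=-1$. The torus $T$ is compact of volume $1$, and exactly one of $a$ and $a/\vp_1$ is a norm. So $I(a)+I(a/\vp_1)=\varphi(0)$ for small $a$. If $A_E\simeq A\times A$, then $\eta(\vp_1)=1$ and
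\[
I(a)-I(a/\vp_1)=\int_{A^\times}\big(\varphi(t,a/t)-\varphi(t/\vp_1,a/t)\big)\,d^\times t .
\]
The integrand vanishes outside a compact subset of $A^\times$ independent of $a$. For small $a$ we may therefore replace $a/t$ by $0$, and the integral telescopes to $\varphi(0)$. This proves the claim.

Only finitely many $K$-orbits in $Y$ contribute to \eqref{eq:unfold}. Hence, for small $a$,
\[
\nabla\rO(\Phi_E,a)=\int_Y\phi(y)\,\phi'(h^{-1})\,d\nu(h,y)=\SO(\phi\otimes\phi',(x_1,x_2)),
\]
the last equality being the substitution $(h,y)\mapsto(y,h^{-1})$.

\smallskip
\noindent\emph{The linear side.} Let $z$, $w$ and $C$ be as in \eqref{eq:mirabolic}, and identify $A$ with $F[z]$. Let $v$ be the column vector with $wbv=\Tr(b)$ for all $b\in A$. The triple $(1,z,(w,{}^t(av)))$ has invariant $a$. Writing the elements of $G$ as $(g^{-1},{}^tk)$, with $g,k\in\GL_n(F)$, we find
\[
\rO(\Phi_{E'},a)=\eta(C)\iint f(g^{-1}zk)\,f'(k^{-1}g)\,\bfun(wg)\,\bfun(k^{-1}av)\,\eta(g)\,dg\,dk .
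\]
In the term of $\nabla\rO(\Phi_{E'},a)$ indexed by $J$, replace $(g,k)$ by $(\vp_J^{-1}g,\vp_J^{-1}k)$. This gives
\[
\nabla\rO(\Phi_{E'},a)=\eta(C)\iint f(g^{-1}zk)\,f'(k^{-1}g)\,\theta(g)\,\bfun(k^{-1}av)\,\eta(g)\,dg\,dk,
\]
where $\theta(g)=\sum_J(-1)^{\#J}\bfun(w\vp_J^{-1}g)$.

The function $f(g^{-1}zk)f'(k^{-1}g)\theta(g)$ has compact support. Indeed, the first two factors confine $k^{-1}g$ and $g^{-1}zg$ to compact sets, so that $g=tg_0$ with $t\in A^\times$ and $g_0$ in a compact set. If some coordinate of $t$ is large, every term of $\theta(tg_0)$ vanishes. If its $i$-th coordinate is small, the terms indexed by $J$ and $J\sqcup\{i\}$ cancel.

For small $a$ we may therefore drop the factor $\bfun(k^{-1}av)$ and integrate over $k$:
\begin{equation}\label{eq:limit}
\nabla\rO(\Phi_{E'},a)=\eta(C)\int(f\ast f')(g^{-1}zg)\,\theta(g)\,\eta(g)\,dg .
\end{equation}
Now $L(s)^{-1}=\sum_J(-1)^{\#J}\eta(\vp_J)|\vp_J|^s$. For $\mathrm{Re}(s)>0$, the substitutions $g\mapsto\vp_Jg$ give
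\[
\int(f\ast f')(g^{-1}zg)\,\theta(g)\,\eta(g)|g|^s\,dg=\frac1{L(s)}\int(f\ast f')(g^{-1}zg)\,\bfun(wg)\,\eta(g)|g|^s\,dg .
\]
The left-hand side is entire in $s$. By \eqref{eq:mirabolic} and \eqref{eq:product}, the expression \eqref{eq:limit} is thus $\Orb(\Hir(\phi\ast\phi')\otimes\bfun,z)$.
\end{proof}

\section{Fourier transforms and the unit element}\label{s:Fourier}

Define two operators on $C_c^\infty(\calx_n)$ by
\begin{align*}
\calf_1\Phi(h,y,w)&=\eta_D(h)\int_{D_n}\Phi(h,y,u)\,\psi(uhw^\ast+whu^\ast)\,|h|\,du,\\
\calf_2\Phi(h,y,w)&=\eta_D(h)^{n-1}\int_H\Phi(h,u,w)\,\psi\big(\tr(uh^{-1}yh^{-1})\big)\,|h|^{-n}\,du .
\end{align*}
In each case the measure is self-dual for the pairing used, and the operator commutes with $G$. We allow $n=0$, where $\calx_0$ is a point and both operators are the identity.

\subsection{The transform in the vector}
Fix a separable $P$ as in \S\ref{ss:unfold} and a Haar measure on $A$. For $b\in A$, put
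\[
W_\Phi(b)=\int_A\rO(\Phi,a)\,\psi(\Tr ab)\,da .
\]

\begin{Lem}\label{Lem:Weil}
The function $\rO(\Phi,\cdot)$ is integrable on $A$. For $b\in A^\times$ and either value of $D$,
\[
W_{\calf_1\Phi}(b)=\eta(b)\,|b|^{-1}\,W_\Phi(-b^{-1}).
\]
\end{Lem}

\begin{proof}
Fix $(h,y)\in Y$ and put $\varphi=\Phi(h,y,\cdot)$. The norm $A_D^\times\to A^\times$ is an open homomorphism with kernel $T$, and $|t\bar t|\,d^\times t$ and $|a|\,d^\times a$ are additive Haar measures on $A_D$ and $A$. Hence $\int_AI_{h,y}(a)\psi(\Tr ab)\,da$ equals
\[
U(\varphi,b):=\int_{D_n}\omega(w)\,\varphi(w)\,\psi(wbhw^\ast)\,|h|\,dw,
\]
up to a positive constant that depends only on the $G$-orbit of $(h,y)$. The same computation with $|\Phi|$ in place of $\omega\Phi$ and $b=0$ proves integrability. By \eqref{eq:unfold}, it remains to show that
\[
U(\calf_1\varphi,b)=\eta(b)\,|b|^{-1}\,U(\varphi,-b^{-1}).
\]

If $D=E$, then $\omega=1$. Completing the square in \eqref{eq:Gauss} gives
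\[
\int_{E_n}\psi(wbhw^\ast+uhw^\ast+whu^\ast)\,|h|\,dw=\eta(h)\,\eta(b)\,|b|^{-1}\,\psi(-ub^{-1}hu^\ast),
\]
and the formula follows.

If $D=E'$, write $w=(w_1,w_2)$ and use the coordinates $w_1$ and $v=h\,{}^tw_2$. Then $wbhw^\ast=w_1bv$, the measure is $dw_1\,dv$, and $\omega$ is a function of $w_1$ with $\omega(w_1b)=\eta(b)\omega(w_1)$. Put $\varphi^\sharp(w_1,u)=\int\varphi(w_1,v)\psi(uv)\,dv$. Then
\[
U(\varphi,b)=\int\omega(w_1)\,\varphi^\sharp(w_1,w_1b)\,dw_1,\qquad(\calf_1\varphi)^\sharp(w_1,u)=\varphi^\sharp(-u,w_1),
\]
the second identity being Fourier inversion. The formula follows from the substitution $w_1\mapsto-w_1b^{-1}$.
\end{proof}

\subsection{Descent}\label{ss:descent}
Embed $G_{n-1}$ in $G_n$ by $g\mapsto\diag(1,g)$. For $\mu\in F^\times$ and $\rho\in F$, define a $G_{n-1}$-equivariant map $\iota_{\mu,\rho}:\calx_{n-1}\to\calx_n$ by
\[
\iota_{\mu,\rho}(h',y',w')=\left(\mu\begin{pmatrix}1&0\\0&h'\end{pmatrix},\ \mu\begin{pmatrix}\rho&w'h'\\h'w'^\ast&y'\end{pmatrix},\ e_1\right).
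\]
For $\bx=\iota_{\mu,\rho}(\bx')$ we have
\begin{equation}\label{eq:block}
z=\begin{pmatrix}\rho&w'\\h'w'^\ast&z'\end{pmatrix},
\end{equation}
and row reduction gives $\det C(\bx)=\det C(\bx')$. So $\bx$ is regular if and only if $\bx'$ is, and then $\omega(\bx)=\omega(\bx')$. The induced map $\calb_{n-1}\to\calb_n$ does not depend on $D$, as one sees on representatives with entries in $F$. Every regular orbit with $\ell(1)=\mu$ meets the image of some $\iota_{\mu,\rho}$: complete $w$ to a basis of $D_n$ by a basis of its orthogonal complement for $h$.

\begin{Prop}\label{Prop:Fourier}
If $\Phi$ is a matching pair, then so are $\calf_1\Phi$ and $\calf_2\Phi$.
\end{Prop}

\begin{proof}
For $\calf_1$ this follows from Lemma \ref{Lem:Weil}, the injectivity of the Fourier transform on $L^1(A)$, and the density of the separable polynomials.

For $\calf_2$ we use induction on $n$, starting from $n=0$. By density, it suffices to compare orbital integrals on $\{\ell(1)=\mu\}$ for each fixed $\mu\in F^\times$. The map $g\mapsto(e_1g^{-1},ge_1^\ast)$ identifies $G_n/G_{n-1}$ with the set of rows $w$ and columns $v$ such that $wv=1$. If $g\cdot\iota_{\mu,\rho}(\bx')=(h,y,w)$, then $g$ is sent to $(w,\mu^{-1}hw^\ast)$. So the elements $g$ for which some $g\cdot\iota_{\mu,\rho}(\bx')$ lies in the support of $\Phi$ or of $\calf_2\Phi$ have relatively compact image in $G_n/G_{n-1}$. For each $D$, choose $\alpha\in C_c^\infty(G_n)$ with $\int_{G_{n-1}}\alpha(gg')\,dg'=1$ for all such $g$. For $\Psi\in\{\Phi,\calf_2\Phi\}$, put
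\[
\Psi^\rho(\bx')=\int_{G_n}\alpha(g)\,\kappa_D(g)\,\Psi(g\cdot\iota_{\mu,\rho}(\bx'))\,dg .
\]
This is locally constant and compactly supported in $(\rho,\bx')$, and Fubini's theorem gives
\begin{equation}\label{eq:descent}
\rO(\Psi^\rho,\bx')=\rO(\Psi,\iota_{\mu,\rho}(\bx')).
\end{equation}
In particular, each pair $\Phi^\rho$ is matching.

For two matrices $z,\tilde z$ of the form \eqref{eq:block} with the same $h'$, we have
\[
\tr(z\tilde z)=\rho\tilde\rho+(w'h'\tilde w'^\ast+\tilde w'h'w'^\ast)+\tr(z'\tilde z').
\]
Also $\eta_D(h)^{n-1}=\eta_D(h')\cdot\eta_D(h')^{n-2}$, since $\det h=\mu^n\det h'$ and $n(n-1)$ is even. As $\calf_2$ commutes with $G_n$ and the measures are self-dual, it follows that
\[
(\calf_2\Phi)^\rho=\int_F\psi(\rho\tilde\rho)\,\calf_1\calf_2(\Phi^{\tilde\rho})\,d\tilde\rho .
\]
By induction, the right-hand side is a finite linear combination of matching pairs. Now apply \eqref{eq:descent} to $\calf_2\Phi$.
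\end{proof}

\subsection{The unit element}

\begin{Prop}\label{Prop:unit}
Let $\Theta_n$ be the characteristic function of the set of $(h,y,w)\in\calx_n$ with $h\in K$ and with $y$ and $w$ integral. Then the pair $\Theta_n$ is matching.
\end{Prop}

\begin{proof}
We use induction on $n$, starting from $n=0$. Attach to $g\in K\backslash G$ the lattice $L\subset D_n$ spanned over $\calo_D$ by its rows. Then $\rO(\Theta_n,\bx)$ is the sum of the signs $\omega(\bx)\kappa_D(g)$ over the lattices $L$ which are self-dual for $h$, are stable under $z$, and contain $w$.

Put $\mu=\ell(1)=whw^\ast$. If $|\mu|>1$, there is no such lattice. If $|\mu|=1$, take $\bx=\iota_{\mu,\rho}(\bx')$. The self-dual lattices containing $e_1$ are the $\calo_De_1\oplus L'$ with $L'$ self-dual for $h'$. By \eqref{eq:block}, such a lattice is stable under $z$ exactly when $\rho\in\calo$, $w'\in L'$ and $L'z'\subset L'$. So $\rO(\Theta_n,\bx)$ equals $\rO(\Theta_{n-1},\bx')$ if $\rho\in\calo$, and vanishes otherwise. By induction, the orbital integrals for $E$ and $E'$ agree wherever $|\ell(1)|\ge1$.

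Now fix a separable $P$. Let $\delta(a)$ be the difference of the two orbital integrals of $\Theta_n$, and let $W$ be its Fourier transform, which is bounded and continuous. It suffices to show that $W=0$. Since $\delta$ is supported where $\Tr(a)\in\vp\calo$, we have $W(b+\vp^{-1})=W(b)$. Since $\calf_1\Theta_n=\Theta_n$, Lemma \ref{Lem:Weil} then gives
\[
|W(b)|=|b|^{-1}\,|W(\vp^{-1}-b^{-1})|\qquad(b\in A^\times).
\]
To iterate this, put $u_0=1$, $u_1=b$ and $u_{k+1}=\vp^{-1}u_k-u_{k-1}$. For almost all $b$ every $u_k$ is invertible, and
\[
|W(b)|=|u_k|^{-1}\,|W(u_{k+1}/u_k)|\qquad(k\ge0).
\]
The polynomial $\tau^2-\vp^{-1}\tau+1$ has roots $\lambda^{\pm1}\in F$ with $|\lambda|=q$, and
\[
(\lambda-\lambda^{-1})\,u_k=(b-\lambda^{-1})\lambda^k-(b-\lambda)\lambda^{-k}.
\]
So $|u_k|\to\infty$ if $b-\lambda^{-1}\in A^\times$. Hence $W$ vanishes almost everywhere.
\end{proof}

\section{The proof of Theorem \ref{Thm:JR}}\label{s:proof}

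On the open subset of $\calx_n$ where $y$ is invertible, define
\[
\sigma_0(h,y,w)=(h,\vp^2y,w),\quad\sigma_1(h,y,w)=(y,h,w),\quad\sigma_2(h,y,w)=(h,hy^{-1}h,w).
\]

\begin{Lem}\label{Lem:symmetry}
Let $\Phi$ be a matching pair supported in this open subset. Then the pairs
\[
\Phi\circ\sigma_0,\qquad\eta_D(z)^{n-1}\,\Phi\circ\sigma_1,\qquad\eta_D(z)^{n-1}\,\Phi\circ\sigma_2
\]
are matching.
\end{Lem}

\begin{proof}
Each $\sigma_i$ is a $G$-equivariant homeomorphism preserving the triples with entries in $F$. The map $\sigma_0$ multiplies $\det C$ by $\vp^{n(n-1)}$. The maps $\sigma_1$ and $\sigma_2$ replace $z$ by $z^{-1}$, so they multiply $\det C$ by $\pm(\det z)^{1-n}$. Thus each $\sigma_i$ preserves regularity, and its effect on the invariants does not depend on $D$. Moreover $\sigma_0$ preserves $\omega$, while $\sigma_1$ and $\sigma_2$ multiply it by $\kappa_D(z)^{n-1}$. For $i=1,2$, the relation \eqref{eq:signs} gives
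\[
\rO\big(\eta_D(z)^{n-1}\,\Phi\circ\sigma_i,\bx\big)=\eta(z)^{n-1}\,\rO(\Phi,\sigma_i\bx),
\]
and the factor $\eta(z)^{n-1}$ depends only on $P$.
\end{proof}

\begin{Prop}\label{Prop:moves}
Let $R,R'\in\Lambda$ be homogeneous, and suppose that $\Phi_{R,R'}$ is matching. Then so are
\[
\Phi_{\Pi^{-2}R,\,R'},\qquad\Phi_{R'^\vee,\,R^\vee},\qquad\Phi_{\gamma_kR,\,R'}\quad(k\le n).
\]
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:easy},
\[
\Phi_{R,R'}\circ\sigma_0=q^{n(n-1)}\,\Phi_{\Pi^{-2}R,\,R'},\qquad\eta_D(z)^{n-1}\,\Phi_{R,R'}\circ\sigma_1=\Phi_{R'^\vee,\,R^\vee}.
\]
So the first two pairs are matching by Lemma \ref{Lem:symmetry}.

For the third, let $m$ and $m'$ be the degrees of $R$ and $R'$. We have
\[
\calf_2\Phi_{R,R'}(h,y,w)=\eta_D(h)^{n-1}|h|^{-n}\,\widehat{\phi_R}(h^{-1}yh^{-1})\,\phi_{R'}(h^{-1})\,\bfun(w).
\]
Let $\Psi$ be the restriction of $|z|^n\calf_2\Phi_{R,R'}$ to $\{\val(z)=-m-m'-k\}$. It is matching by Proposition \ref{Prop:Fourier}, and hence so is $\eta_D(z)^{n-1}\,\Psi\circ\sigma_2$. Composition with $\sigma_2$ removes $h$ from the argument of $\widehat{\phi_R}$: this last pair is the restriction to $\{\val(z)=m+m'+k\}$ of
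\[
\eta_D(y)^{n-1}|y|^{-n}\,\widehat{\phi_R}(y^{-1})\,\phi_{R'}(h^{-1})\,\bfun(w)=\Gamma\phi_R(y)\,\phi_{R'}(h^{-1})\,\bfun(w).
\]
Since $\val(h)=-m'$ on the support, the condition on $z$ says that $\val(y)=m+k$. By Proposition \ref{Prop:FE}, the pair is $\Phi_{\gamma_kR,\,R'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:JR}]
By Proposition \ref{Prop:moves} and Lemma \ref{Lem:generate}, if $R'$ is homogeneous and $\Phi_{1,R'}$ is matching, then $\Phi_{R,R'}$ is matching for every $R\in\Lambda$. We use this twice.

The pair $\Phi_{1,1}$ is the restriction of $\Theta_n$ to $\{\val(z)=0\}$, so it is matching by Proposition \ref{Prop:unit}. Hence $\Phi_{R,1}$ is matching for all $R$. Exchanging the two forms by Proposition \ref{Prop:moves}, we find that $\Phi_{1,R'}$ is matching for all homogeneous $R'$. Hence $\Phi_{R,R'}$ is matching for all $R$ and all homogeneous $R'$, and by linearity for all $R'$.
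\end{proof}

By Proposition \ref{Prop:reduction}, this also completes the proof of Theorem \ref{Thm:main}.

\end{document}
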